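\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\lb{\label}
\def\b{\beta}\def\e{\epsilon}\def\s{\sigma}\def\o{\omega}\def\de{\partial}
\def\ex{{\rm e}}
\def\hq{{\hat q}}\def\hH{{\hat H}}\def\hV{{\hat V}}
\def\cH{{\cal H}}\def\cK{{\cal K}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\dom{{\rm dom}\,}

\begin{document}
\title{Convergent path integrals in Snyder space\\ of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real-time phase space path integrals are constructed in Snyder space of any dimension and are proved to
converge, for potentials that need not be central, smooth or bounded. Their weight is found in closed
form. It corrects the Faddeev-Jackiw expression by a Jacobian and a sum over windings, which both survive
the continuum limit.
\end{abstract}

\section{Introduction}
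Noncommuting coordinates are a simple way of building a fundamental length into quantum theory, and the
Snyder model \cite{sn} does so without selecting a preferred direction. With $\hbar=1$, its
nonrelativistic version in $D$ dimensions is defined by
\be\lb{alg}
[q_i,p_j]=i(\delta_{ij}+\b^2p_ip_j),\qquad[q_i,q_j]=i\b^2J_{ij},\qquad[p_i,p_j]=0,
\ee
where $\b>0$ and the $J_{ij}$ generate rotations. For $D>1$ there is no basis of position eigenstates, so
the usual derivation of the path integral does not apply.

Mignemi and \v Strajn \cite{MS}, following \cite{ac}, derived the phase space path integral for $D=1$ and,
in polar variables, for $D=2$. They also noted that the Faddeev-Jackiw method \cite{FJ} gives a formal
measure in every dimension. Other works treat one-dimensional systems \cite{val}, separable problems such as
the isotropic oscillator in related deformed algebras \cite{osc}, the worldline formalism to first order
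in $\b^2$ \cite{FM}, and a first-order path integral on the group $SO(3)$ \cite{OR}. To our knowledge,
no time-sliced integral has been given for a general function $V(q)$ of the Snyder coordinates when $D>1$,
and the continuum limit has only been taken formally.

In this paper we solve both problems, in every dimension. For potentials with integrable Fourier transform
we find the exact weight of a time slice and prove convergence in operator norm, with an error bound. We then
show that the same slicing fails for the three-dimensional oscillator, and give two modifications that
converge. One covers symmetrically ordered confining potentials, such as anisotropic oscillators and
$|q|^{2r}$ plus any polynomial of lower degree. The other uses a positive ordering, and covers every locally
integrable potential of polynomial growth that is bounded below up to an integrable term, including the
Coulomb potential. For general unbounded potentials we prove convergence at every time with an energy
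cutoff that is removed in the limit, and, if they are bounded below, in the mean over time with no cutoff.

The representation on the sphere that we use is that of Lu and Stern \cite{LS}, and the action of
$\ex^{ik\cdot\hq}$ on momenta is known from the study of the Snyder star product \cite{star}. The limits in
section 4 adapt known methods for product formulas, which are credited there.

\section{Snyder phase space in $D$ dimensions}
We first collect the kinematical facts that will be needed. Let $H=T+V(q)$, with $T=p^2/2$, and
$M_{ij}=\delta_{ij}+\b^2p_ip_j$. The classical brackets corresponding to (\ref{alg}) are obtained by setting
$q=Mx$, with $x$ canonically conjugate to $p$. The action and the Liouville measure are therefore
\be\lb{FJ}
I=-\int\left(q\cdot M^{-1}\dot p+H\right)dt,\qquad d^Dq\,d\mu(p),\quad d\mu(p)=\frac{d^Dp}{1+\b^2p^2}.
\ee
Momentum space is mapped onto the upper half of the unit sphere $S^D$ by
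\be
U=(u_0,u)=\frac{(1,\b p)}{\sqrt{1+\b^2p^2}}.
\ee
Denoting by $dS$ the area element, one has
\be\lb{geo}
M^{-1}dp=\frac{du}{\b u_0},\qquad dS=\b^Du_0^{D-1}d\mu,\qquad T=\frac{u^2}{2\b^2u_0^2}.
\ee

In the Hilbert space $\cH=L^2(\R^D,d\mu)$, symmetric position operators are given by
$\hq_i=i(M_{ij}\,\de/\de p_j+\frac{D-1}2\b^2p_i)$. Write $\psi(p)=u_0^{(D-1)/2}\Psi(U)$. Then $\|\psi\|^2$ is
proportional to $\int|\Psi|^2dS$, and on $\Psi$
\be
\hq_i=i\b\left(u_0\frac\de{\de u_i}-u_i\frac\de{\de u_0}\right).
\ee
We extend $\Psi$ to the whole sphere by $\Psi(-U)=\eta\Psi(U)$, with a fixed sign $\eta$, and identify
it with $\psi$. The two signs give, for $D=3$, the two representations of \cite{LS}. The $\hq_i$ are now
self-adjoint generators of rotations. If $k=sn$, with $s$ real and $|n|=1$, then
\be\lb{rot}
(\ex^{ik\cdot\hq}\Psi)(U)=\Psi(R_{-k}U),\qquad R_k:\ u_0+i\,n\cdot u\ \mapsto\ \ex^{i\b s}(u_0+i\,n\cdot u),
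\ee
where $R_k$ leaves fixed the components of $u$ orthogonal to $n$.

For $F(q)=\int\tilde F(k)\,\ex^{ik\cdot q}d^Dk$ with $\|F\|_*=\int|\tilde F|\,d^Dk<\infty$, the
symmetrically (Weyl) ordered operator is \cite{an}
\be
W[F]=\int\tilde F(k)\,\ex^{ik\cdot\hq}\,d^Dk,
\ee
and $W[1]=1$. It is self-adjoint if $F$ is real, and
\be\lb{norm}
\|W[F]\|\le\|F\|_*,\qquad\|FG\|_*\le\|F\|_*\|G\|_*.
\ee

\section{$D$-dimensional Snyder path integral}
Given momenta $p$, $p'$ with $|p|\ne|p'|$, a sign $\s$ and an integer $w$, define
\begin{align}
k&=\frac2\b\,\frac{u-\s u'}{|u-\s u'|}\left(\arctan\frac{|u-\s u'|}{u_0+\s u_0'}+\pi w\right),\lb{k}\\
\Delta&=\eta^{(1-\s)/2}\left(\frac{\b\,|k|\sqrt{u_0u_0'}}{|u-\s u'|}\right)^{D-1}.\lb{Delta}
\end{align}
Divide the time $t>0$ into $N$ steps $\e=t/N$, and let $k^{(j)}$ and $\Delta^{(j)}$ refer to
$p^{(j)}$, $p^{(j-1)}$, $\s_j$, $w_j$. The amplitude to go from $p^{(0)}$ to $p^{(N)}$ is approximated by
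\be\lb{pi}
A_N=\int\prod_{j=1}^{N-1}d\mu(p^{(j)})\ \prod_{j=1}^N\Bigg[\sum_{\s_j,w_j}\Delta^{(j)}
\int\frac{d^Dq^{(j)}}{(2\pi)^D}\Bigg]\ex^{iI_N},
\ee
with
\be
I_N=-\sum_{j=1}^N\left[q^{(j)}\cdot k^{(j)}+\e H(q^{(j)},p^{(j-1)})\right].
\ee
The $q$ integrals are done first, as Fourier transforms, and $A_N$ is regarded as the kernel of an
operator with respect to $d\mu$.

Let $V$ be real with $\|V\|_*<\infty$, a class familiar from the theory of Feynman integrals \cite{AH}, and
let $\hV=W[V]$, $\hH=T+\hV$. We shall show that, {\it for every $D$, $\b$, $\eta$ and $t$,
\be\lb{main}
\lim_{N\to\infty}\|A_N-\ex^{-it\hH}\|=0.
\ee
If $|\tilde V(k)|\le C(1+|k|)^{-D-a}$ for some $a>0$, the error is $O(N^{-\gamma})$ for every $\gamma<1/4$.}

We begin by computing the kernel of $W[F]$. Fix $U$ with $u_0>0$, and in
$(W[F]\Psi)(U)=\int\tilde F(k)\Psi(R_{-k}U)\,d^Dk$ take $U''=R_{-k}U$ as integration variable. By
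(\ref{rot}), $u-u''=\varrho\,n$ for some real $\varrho$, and
\be\lb{circ}
u_0+i\,n\cdot u=c\,\ex^{i\alpha},\qquad u_0''+i\,n\cdot u''=c\,\ex^{i(\alpha-\b s)},
\ee
with $c>0$. Setting $\bar\alpha=\alpha-\b s/2$, this gives
\be\lb{chord}
\varrho=2c\cos\bar\alpha\,\sin\frac{\b s}2,\qquad u_0+u_0''=2c\cos\bar\alpha\,\cos\frac{\b s}2.
\ee
Conversely, for a generic $U''$ take $n=(u-u'')/|u-u''|$. Then $u$ and $u''$ have the same components
orthogonal to $n$, so (\ref{circ}) holds for some $s$. By (\ref{chord}), $\b s$ is fixed modulo $2\pi$ by
$\tan(\b s/2)=|u-u''|/(u_0+u_0'')$. Writing $U''=\s U'$ with $u_0'>0$, we see that the solutions of
$R_{-k}U=U''$ are exactly the vectors (\ref{k}).

The Jacobian follows from polar coordinates centered at $u$. At fixed $n$, (\ref{circ}) gives
$d\varrho/ds=\b u_0''$, and hence
\be
dS(U'')=\frac{d^Du''}{|u_0''|}=\b|\varrho|^{D-1}ds\,dn=\b\left(\frac{|u-u''|}{|k|}\right)^{D-1}d^Dk.
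\ee
The set of $k$ where $\varrho$ or $u_0''$ vanishes has measure zero. We now use (\ref{geo}) and
$\Psi(\s U')=\eta^{(1-\s)/2}\Psi(U')$, and go back from $\Psi$ to $\psi$. The result is the exact formula
\be\lb{ker}
\langle p|W[F]|p'\rangle=\sum_{\s,w}\Delta\,\tilde F(k)=\sum_{\s,w}\Delta\int\frac{d^Dq}{(2\pi)^D}\,
\ex^{-iq\cdot k}F(q).
\ee
Since $\tilde F$ is integrable, the sum converges absolutely almost everywhere. By (\ref{norm}) the formula
applies to $F=\ex^{-i\e V}-1$, while the constant 1 gives $\delta(k)$, which is the identity operator.
Therefore
\be\lb{prod}
A_N=\left(W[\ex^{-i\e V}]\,\ex^{-i\e T}\right)^N.
\ee

Next we estimate the error. Let $x=\e\|V\|_*$. The power series of $\ex^{-i\e V}$ and the Dyson series give
\begin{align}
W[\ex^{-i\e V}]\,\ex^{-i\e T}&=\ex^{-i\e T}-i\e\hV\ex^{-i\e T}+E_1,\lb{one}\\
\ex^{-i\e\hH}&=\ex^{-i\e T}-i\int_0^\e\ex^{-i(\e-s)T}\hV\ex^{-isT}ds+E_2,
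\end{align}
with $\|E_1\|,\|E_2\|\le\ex^x-1-x\le x^2\ex^x/2$. Define
\be
\kappa(\e)=\sup_{|s|\le\e}\|(\ex^{-isT}-1)\hV\|.
\ee
As $\hV$ is self-adjoint, $\|[\ex^{-isT},\hV]\|\le2\kappa(\e)$ for $|s|\le\e$, so the two terms linear in
$\hV$ differ by at most $2\e\kappa(\e)$. The operator (\ref{one}) has norm at most $\ex^x$. Replacing the
factors of (\ref{prod}) by $\ex^{-i\e\hH}$ one at a time, we get
\be\lb{err}
\|A_N-\ex^{-it\hH}\|\le\ex^{t\|V\|_*}\left(2t\,\kappa(t/N)+\frac{t^2\|V\|_*^2}N\right).
\ee

It remains to bound $\kappa$. For $0<\gamma<1/4$, (\ref{geo}) implies
$|\ex^{-isT}-1|\le2(|s|T)^\gamma\le C'|s|^\gamma|u_0|^{-2\gamma}$. The Cauchy-Schwarz inequality in $k$ and
the rotation invariance of $dS$ yield
\be\lb{schur}
\big\||u_0|^{-2\gamma}\hV\big\|^2\le\|V\|_*\ \sup_U\int|\tilde V(k)|\,|(R_kU)_0|^{-4\gamma}\,d^Dk.
\ee
Here $(R_{sn}U)_0=c\cos(\alpha+\b s)$ and $c^2=u_0^2+(n\cdot u)^2\ge(n\cdot e)^2$, where $e$ is a unit
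vector with $u=|u|e$. Under the decay assumption, the integral in (\ref{schur}) is thus at most
\be
C\int_{S^{D-1}}\frac{dn}{|n\cdot e|^{4\gamma}}\ \sup_\alpha\int_0^\infty
\frac{ds}{(1+s)^{1+a}\,|\cos(\alpha+\b s)|^{4\gamma}}.
\ee
This does not depend on $U$, and is finite because $4\gamma<1$. Hence $\kappa(\e)=O(\e^\gamma)$, and
(\ref{err}) gives the stated rate. Finally, any $V$ with $\|V\|_*<\infty$ can be approximated in this norm by
a real $V'$ with bounded, compactly supported Fourier transform. Since
$\kappa_V\le\kappa_{V'}+2\|V-V'\|_*$, it follows that $\kappa_V(\e)\to0$. This completes the proof of
(\ref{main}).

\section{Path integral for unbounded potentials}
Formula (\ref{pi}) cannot be used unchanged for confining potentials. In fact, {\it for $D=3$ and
$V=\o^2q^2/2$, a single time slice is an unbounded operator for every $\e>0$.}

To see this, take $F=\ex^{-zq^2}$ with ${\rm Re}\,z>0$. The slice is the boundary value at $z=i\e\o^2/2$.
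With $u_0=\cos\chi$, the only $SO(3)$-invariant spherical harmonic of degree $L$ on $S^3$ is
$Y_L=\sum_j\cos j\chi$, where $j=-L,-L+2,\dots,L$. Since $W[F]$ preserves the degree and commutes with
$SO(3)$, $Y_L$ is an eigenvector. Its eigenvalue $\lambda_L$ can be computed at $U=(1,0)$. For radial $F$ one
has $rF(r)=\int\tilde F(k)\,|k|^{-1}\sin(|k|r)\,d^3k$, so $\int\tilde F(k)\cos(|k|r)\,d^3k=(rF)'(r)$, and
\be
\lambda_L=\frac1{L+1}\sum_j(1-2z\b^2j^2)\,\ex^{-z\b^2j^2}.
\ee
For imaginary $z$ this implies $|(L+1)\lambda_L-(L-1)\lambda_{L-2}|\ge4|z|\b^2L^2$. Therefore
$\max(|\lambda_L|,|\lambda_{L-2}|)\ge2|z|\b^2L$, which is unbounded in both representations $\eta=(-1)^L$.

We therefore look for slicings of the form
\be\lb{gen}
A_N(t)=\left(\Phi^\dagger\ex^{-i\e B}\Phi\ \ex^{-i\e T}\right)^N,
\ee
where $\Phi$ is an isometry of $\cH$ into a Hilbert space $\cK$, and $B$ is self-adjoint in $\cK$, with
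positive and negative parts $B_\pm$. Every factor is then a contraction. We require that $B_-^{1/2}\Phi$ be
bounded and that $Q=\dom T^{1/2}\cap\dom(B_+^{1/2}\Phi)$ be dense. The quadratic form
\be\lb{form}
h(\psi,\psi)=\|T^{1/2}\psi\|^2+\|B_+^{1/2}\Phi\psi\|^2-\|B_-^{1/2}\Phi\psi\|^2,\qquad\psi\in Q,
\ee
is then closed and bounded below. It defines the self-adjoint Hamiltonian $\hH$, with potential
$\hV=\Phi^\dagger B\Phi$. We give two realizations of this scheme.

The first keeps the symmetric ordering. Suppose that $V$ has a plane wave decomposition \cite{jo}
\be\lb{ridge}
V(q)=\int v(n,n\cdot q)\,\nu(dn),\qquad-C\le v(n,x)\le C(1+|x|)^r,
\ee
where $v$ is a Borel function and $\nu$ a probability measure on the unit vectors. Take
$\cK=L^2(\nu;\cH)$ and $(\Phi\psi)(n)=\psi$, and let $B$ act on the fiber $n$ as $v(n,n\cdot\hq)$. Then $B$ is
bounded below and $C_c^\infty(\R^D)\subset\dom T\cap\dom(B\Phi)$, so our requirements hold. The weight
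$\ex^{-i\e V}$ has been replaced by $\int\ex^{-i\e v}d\nu=\ex^{-i\e V}+O(\e^2)$, as in random product
formulas \cite{ku}. By (\ref{rot}), $n\cdot\hq$ has spectrum in $\b\Z$, with spectral projectors
$\frac\b{2\pi}\int_{-\pi/\b}^{\pi/\b}\ex^{is(n\cdot\hq-x)}ds$. Hence (\ref{gen}) reads
\be\lb{pi1}
(A_N\Psi)(U^{(N)})=\prod_{j=1}^N\Bigg[\int\nu(dn_j)\sum_{x_j\in\b\Z}\int_{-\pi/\b}^{\pi/\b}
\frac{\b\,ds_j}{2\pi}\Bigg]\ex^{iI_N}\,\Psi(U^{(0)}),
\ee
where the slices act successively in $\cH$, $U^{(j-1)}=R_{-s_jn_j}U^{(j)}$, and
\be
I_N=-\sum_{j=1}^N\left[x_js_j+\e\,T(U^{(j-1)})+\e\,v(n_j,x_j)\right].
\ee
Each slice is a one-dimensional Snyder slice, in a direction that is itself integrated over.

If $v$ is polynomial in $x$, then $\hV$ is the symmetrically ordered polynomial $V(\hq)$, because this
ordering sends $(n\cdot q)^d$ to $(n\cdot\hq)^d$. Every potential $\lambda|q|^{2r}+P(q)$, with $\lambda>0$,
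$r$ a positive integer and $P$ a real polynomial of degree less than $2r$, is of this kind. Indeed, let $\nu$
be uniform, and consider the map $f\mapsto\int f(n)(n\cdot q)^d\,d\nu$ on real homogeneous polynomials of
degree $d$. Applying $f(\de_q)$ to the image of $f$ gives $d!\int f^2d\nu$, so the map is injective, and
hence onto. One can thus take $v=\lambda'x^{2r}+\sum_{d<2r}f_d(n)x^d$ with $\lambda'>0$, which satisfies
(\ref{ridge}).

The second realization keeps the weight $\ex^{-i\e V(q)}$. It applies to every real measurable potential
such that
\be\lb{class}
\int\frac{|V(q)|\,d^Dq}{(1+|q|)^r}<\infty\quad\hbox{for some }r,\qquad V_-\in L^1+L^\infty.
\ee
It is modeled on the joint measurement of noncommuting observables \cite{AK}. Fix a resolution $b>0$, and set
\be
g(q)=(2\pi b^2)^{-D/4}\ex^{-q^2/4b^2},\qquad G_q=\int\tilde g(k)\,\ex^{ik\cdot(\hq-q)}\,d^Dk.
\ee
Take $\cK=L^2(\R^D;\cH)$ and $(\Phi\psi)(q)=G_q\psi$, and let $B$ be multiplication by $V(q)$. Since
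$G_q\psi$ is the Fourier transform of $\tilde g(k)\,\ex^{ik\cdot\hq}\psi$ and $\int g^2=1$, Plancherel's
theorem shows that $\Phi$ is an isometry. The bound $\|G_q\|\le\|g\|_*$ and (\ref{class}) imply that
$B_-^{1/2}\Phi$ is bounded. Moreover, $R_k$ is the exponential of an antisymmetric matrix linear in $k$, and so
has bounded derivatives of all orders. For $\psi\in C_c^\infty(\R^D)$, $\tilde g(k)\,\ex^{ik\cdot\hq}\psi$ is
therefore a Schwartz function of $k$, and $\|G_q\psi\|$ decays faster than any power. Hence $Q$ is dense.

The potential is now $\hV=\int V(q)\,G_q^2\,d^Dq$. This ordering is rotation covariant and preserves
positivity. It depends on $b$, and for $\b=0$ it reduces to $V$ averaged with a Gaussian of width $b$. By
(\ref{ker}), one slice of (\ref{gen}) has kernel
\be\lb{pi2}
\int d^Dq\int d\mu(p'')\sum_{\s,w}\sum_{\s',w'}\Delta\Delta'\,\tilde g(k)\,\tilde g(k')\,
\ex^{-i[q\cdot(k+k')+\e H(q,p')]},
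\ee
where $k,\Delta$ refer to $(p,p'')$ and $k',\Delta'$ to $(p'',p')$.

We shall prove the following statements for (\ref{gen}), and hence for both (\ref{pi1}) and (\ref{pi2}).
{\it
\begin{itemize}
\item[(a)] If $T$ and $B$ are replaced in (\ref{gen}) by $T_\e=\min(T,1/\e)$ and $B_\e=\min(B,1/\e)$, then
$A_N(t)\to\ex^{-it\hH}$ strongly, uniformly on bounded time intervals.
\item[(b)] The same holds without cutoff if $|B|^{1/2}\Phi$ is bounded, or if $\hH$ has a core contained in
$\dom T\cap\dom(B\Phi)$.
\item[(c)] If $B$ is bounded below then, without cutoff, for all $\psi\in\cH$ and $\tau>0$,
\be
\lim_{N\to\infty}\int_0^\tau\|A_N(t)\psi-\ex^{-it\hH}\psi\|^2\,dt=0.
\ee
\end{itemize}}
\noindent The use of a modified exponential in (a) follows \cite{ich}, and the idea of (c) is taken
from \cite{EN}.

We use Chernoff's theorem (\cite{ch}, Theorem 1.1): if $F_\e$ are contractions, $S_\e=(1-F_\e)/\e$, and
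$(1+S_\e)^{-1}\to(1+i\hH)^{-1}$ strongly as $\e\to0$, then $F_{t/N}^N\to\ex^{-it\hH}$ strongly, uniformly on
bounded intervals. We take for $F_\e$ a single slice.

To prove (a), fix $f\in\cH$, and let $y_\e=(1+S_\e)^{-1}f$ and $\xi_\e=\ex^{-i\e T_\e}y_\e$. Since $F_\e$ is a
contraction,
\be\lb{diss}
\|y_\e\|^2\le{\rm Re}\langle y_\e|f\rangle,\qquad\|\xi_\e\|=\|y_\e\|\le\|f\|.
\ee
Using $\Phi^\dagger\Phi=1$, the equation for $y_\e$ becomes
\be\lb{res}
y_\e+\frac{\ex^{i\e T_\e}-1}\e\,\xi_\e+\Phi^\dagger\,\frac{1-\ex^{-i\e B_\e}}\e\,\Phi\xi_\e=f.
\ee
Take the imaginary part of its scalar product with $\xi_\e$. One has $\sin\theta\ge\theta/2$ for
$0\le\theta\le1$, and $\sin\theta\ge\theta$ for $\theta\le0$. With $B_{+\e}=\min(B_+,1/\e)$, this gives
\be
\tfrac12\|T_\e^{1/2}\xi_\e\|^2+\tfrac12\|B_{+\e}^{1/2}\Phi\xi_\e\|^2\le\big(2+\|B_-^{1/2}\Phi\|^2\big)\|f\|^2.
\ee
Every sequence $\e\to0$ therefore has a subsequence along which $\xi_\e$, $T_\e^{1/2}\xi_\e$ and
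$B_{+\e}^{1/2}\Phi\xi_\e$ converge weakly. Call the first limit $\xi$. For $\phi\in\dom T^{1/2}$ one has
$T_\e^{1/2}\phi\to T^{1/2}\phi$, so $\langle\phi|T_\e^{1/2}\xi_\e\rangle\to\langle T^{1/2}\phi|\xi\rangle$.
By self-adjointness, $\xi\in\dom T^{1/2}$ and the second limit is $T^{1/2}\xi$. In the same way
$\Phi\xi\in\dom B_+^{1/2}$ and the third limit is $B_+^{1/2}\Phi\xi$. Thus $\xi\in Q$. Also $y_\e\to\xi$
weakly, because $\ex^{-i\e T_\e}\to1$ strongly.

Let $m(\theta)=(\ex^{i\theta}-1)/(i\theta)$, so that $|m|\le1$ and $m(0)=1$. The two fractions in (\ref{res})
equal $iT_\e\,m(\e T_\e)$ and $i(B_{+\e}-B_-)\,m(-\e B_\e)$, and the factors $m$ and their adjoints tend
strongly to 1. Take the scalar product of (\ref{res}) with $\phi\in Q$, and in each term move the factor $m$
and one square root onto $\phi$. Every term then pairs a strongly convergent vector with a weakly convergent
one, and in the limit
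\be
\langle\phi|\xi\rangle+ih(\phi,\xi)=\langle\phi|f\rangle.
\ee
This means that $\xi=(1+i\hH)^{-1}f$, whatever the subsequence, so $y_\e\to\xi$ weakly as $\e\to0$. By
(\ref{diss}), $\limsup\|y_\e\|^2\le{\rm Re}\langle\xi|f\rangle=\|\xi\|^2$. The convergence is therefore
strong, and (a) follows.

To prove (b), write, with no cutoff,
\be
S_\e\psi=\Phi^\dagger\ex^{-i\e B}\Phi\,\frac{1-\ex^{-i\e T}}\e\,\psi+i\,\Phi^\dagger B\,m(-\e B)\,\Phi\psi.
\ee
This tends to $i\hH\psi$ for $\psi$ in the given core. If $|B|^{1/2}\Phi$ is bounded, the same holds on
$\dom T=\dom\hH$, as one sees by factoring out $|B|^{1/2}\Phi$ and its adjoint in the last term. Then
$(1+S_\e)^{-1}(1+i\hH)\psi-\psi=(1+S_\e)^{-1}(i\hH-S_\e)\psi\to0$. The vectors $(1+i\hH)\psi$ are dense and
$\|(1+S_\e)^{-1}\|\le1$, so Chernoff's theorem applies.

For (c) we may assume $B\ge0$, by adding a constant. We use Kato's theorem \cite{ka}: if $C_1$, $C_2$ are
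nonnegative self-adjoint operators in closed subspaces with projectors $P_1$, $P_2$, then for real $z>0$
$(\ex^{-zC_1/N}P_1\ex^{-zC_2/N}P_2)^N\to\ex^{-zC}P$ strongly, where $C$ is the form sum and $P$ projects on
the closure of its domain. Choosing $C_1=B$ in $\cK$ and $C_2=\Phi T\Phi^\dagger$ in $\Phi\cH$, we find that
\be
d_N(z)=\big\langle\phi\big|\big[(\Phi^\dagger\ex^{-zB/N}\Phi\,\ex^{-zT/N})^N-\ex^{-z\hH}\big]\psi\big\rangle
\ee
tends to zero for $z>0$ and all $\phi,\psi\in\cH$. The $d_N$ are uniformly bounded and holomorphic for
${\rm Re}\,z>0$, and continuous up to the imaginary axis. By Vitali's theorem they tend to zero in the whole
open half-plane. In particular, for real $y$, Poisson's formula gives
\be
\frac1\pi\int\frac{d_N(it)\,dt}{1+(t-y)^2}=d_N(1+iy)\to0.
\ee
The Fourier transform of $(1+t^2)^{-1}$ has no zeros, so by Wiener's theorem its translates span a dense
subspace of $L^1(\R)$. Hence $\int\rho(t)\,d_N(it)\,dt\to0$ for every $\rho\in L^1(\R)$. It follows that
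$A_N(t)\psi\to\ex^{-it\hH}\psi$ weakly in $L^2([0,\tau];\cH)$. Since
$\|A_N(t)\psi\|\le\|\psi\|=\|\ex^{-it\hH}\psi\|$, the convergence is strong, which proves (c).

\section{Comparison with the Faddeev-Jackiw formalism}
For $D=1$, (\ref{k}) and (\ref{Delta}) give $\b k=\arctan\b p-\arctan\b p'+\pi l$ and $\Delta=\eta^l$, with
$l\in\Z$. When $\eta=1$, Poisson summation over $l$ restricts $q$ to $2\b\Z$, and (\ref{pi}) becomes the
one-dimensional integral of \cite{MS}.

In any dimension, consider the term $\s=1$, $w=0$ for $p$ close to $p'$. By (\ref{geo}) and (\ref{k}),
\be
k=M^{-1}(p-p')+O(|p-p'|^2).
\ee
With $\delta=\b|k|/2$, (\ref{circ}) and (\ref{chord}) give
\begin{align}
\Delta&=\Bigg(\frac\delta{\sin\delta}\sqrt{1-\frac{\sin^2\delta}{\cos^2\bar\alpha}}\Bigg)^{D-1}\nonumber\\
&=1-(D-1)\left[\frac{\b^2k^2}{12}+\frac{\b^4(k\cdot p)^2}8\right]+O(|p-p'|^3).
\end{align}
On smooth paths, $I_N$ therefore tends to the action (\ref{FJ}) and $\prod_j\Delta^{(j)}$ tends to 1. This
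is the Faddeev-Jackiw path integral written in \cite{MS}.

However, $\Delta$ and the remaining values of $\s$ and $w$ cannot be discarded, because momentum paths
with jumps contribute. The term of (\ref{prod}) linear in $V$ is a Riemann sum, whose kernel tends to
\be\lb{born}
-i\sum_{\s,w}\Delta\,\tilde V(k)\int_0^t\ex^{-i(t-s)p^2/2-isp'^2/2}\,ds,
\ee
with $k$ and $\Delta$ evaluated at the final and initial momenta $p$ and $p'$. Both corrections thus enter
the amplitude already in the Born approximation. The terms with $\s=-1$ make it depend on $\eta$, which does
not appear in (\ref{FJ}).

\section{$D$-dimensional examples}
Smooth short-range potentials of any shape, for instance Schwartz functions, are covered by (\ref{main}).
For $D\ge2$, the Coulomb potential of finitely many centers belongs to $L^1+L^\infty$. In the second
realization $|B|^{1/2}\Phi$ is then bounded, so by (b) the integral built from (\ref{pi2}) converges at all
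times without cutoff.

Consider next the anisotropic oscillator, $V=\frac12\sum_i\o_i^2q_i^2$ with $0<\o_i\le\o$. It has the form
(\ref{ridge}), with $\nu$ uniform on the $D$ coordinate vectors $e_i$ and $v(e_i,x)=D\o_i^2x^2/2$.
Statements (a) and (c) hold for all frequencies. We now show that, {\it if $\b^2\o\le1$, the integral
(\ref{pi1}) converges at all times without cutoff, to a limit independent of $\eta$.}

By (b), it suffices to prove that $C_c^\infty(\R^D)$ is a core for $\hH$, since on this space $\hH$ does not
depend on $\eta$. We use an estimate of Agmon type \cite{ag}. Let $\Psi\in\cH$ be orthogonal to
$(\hH+1)C_c^\infty$. The operator is elliptic for $u_0>0$, so there $\Psi$ is a smooth solution of the
differential equation $(\hH+1)\Psi=0$. Multiply by $f^2\Psi^*$, with $f=\max(u_0-a,0)$ and $a>0$, and
integrate by parts, using
\be
{\rm Re}\int f^2\Psi^*\hq_i^2\Psi\,dS=\int\left(|\hq_i(f\Psi)|^2-|\hq_if|^2|\Psi|^2\right)dS.
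\ee
Since $|\hq_if|\le\b|u_i|$, one obtains, with integrals over the upper hemisphere,
\be
\int(T+1)f^2|\Psi|^2dS\le\frac{\b^2\o^2}2\int u^2|\Psi|^2dS.
\ee
As $a\to0$, the left side tends to $\int(u^2/2\b^2+u_0^2)|\Psi|^2dS$, by (\ref{geo}). For $\b^2\o\le1$ this
forces $\Psi=0$. As $\hH\ge0$, it follows that $C_c^\infty$ is a core.

In the isotropic case $\o_i=\o\le\b^{-2}$, this operator is diagonalized by the eigenfunctions found in
\cite{CM}. The path integral therefore converges to the corresponding spectral sum, with energies
\be
E_{nl}=\o\left(n+\frac D2\right)\sqrt{1+\frac{\b^4\o^2}4}+\frac{\b^2\o^2}2\left[n^2+nD+\frac D2-l(l+D-2)\right],
\ee
where $l$ is the angular momentum and $n-l=0,2,4,\dots$ In the polar variables of \cite{MS}, an ordering
term has to be added by hand to the classical potential. No such term is needed in (\ref{pi1}).

\end{document}
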